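\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ECC}{\mathrm{ECC}}
\newcommand{\ECH}{\mathrm{ECH}}
\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title[An area estimate and action spectra of rank 1]{An area estimate shows that Reeb flows on 3-manifolds with action spectrum of rank 1 are periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cristofaro-Gardiner and Mazzucchelli proved that three properties of a Reeb flow on a closed connected 3-manifold are equivalent: all orbits are closed; the closed orbits share a period; the action spectrum has rank~1. We give a simpler proof. Like the known proofs, it relies on the sublinear growth of the spectral invariants of embedded contact homology. The rest comes down to one inequality, which follows from Stokes' theorem and the monotonicity lemma in a rescaled flow box. This inequality replaces the compactness arguments for holomorphic curves, the closing lemma, and the constrained genericity theorem that were used before.
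\end{abstract}

\maketitle

\section{Introduction}

On a round sphere every geodesic is closed, and the lengths of the closed geodesics are the multiples of one number. One may ask whether, conversely, such an arithmetic restriction on the lengths of the closed geodesics of a Riemannian manifold forces all the geodesics to close up.

The question makes sense for any Reeb flow. Let $\lambda$ be a contact form on a closed manifold $Y$. Its Reeb vector field $R_\lambda$ is determined by $\lambda(R_\lambda)=1$ and $\diff\lambda(R_\lambda,\cdot)=0$, and we write $\phi_\lambda^t$ for its flow. The \textbf{action spectrum} $\sigma(Y,\lambda)$ is the set of those $t>0$ for which $\phi_\lambda^t$ has a fixed point. In dimension 3, Cristofaro-Gardiner and Mazzucchelli \cite{CGM} answered the question affirmatively. The purpose of this note is to give a short proof of their theorem.

\subsection{Setup and main result}

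We say that $\lambda$ is \textbf{Besse} if its Reeb flow has only closed orbits. As in \cite{CGM}, the action spectrum has \textbf{rank 1} if it is non-empty and contained in $T\Z$ for some $T>0$, that is, if it generates an infinite cyclic subgroup of $\R$.

\begin{thm}[{\cite[Theorem~1.1]{CGM}}]
\label{t:main}
For a contact form $\lambda$ on a closed connected 3-manifold $Y$, the following are equivalent:
\begin{itemize}
\item[$(\mathrm{i})$] $\lambda$ is Besse;
\item[$(\mathrm{ii})$] some positive number is a period of every closed Reeb orbit;
\item[$(\mathrm{iii})$] $\sigma(Y,\lambda)$ has rank 1.
\end{itemize}
\end{thm}

The implication from (i) to (ii) is a classical consequence of a theorem of Wadsley \cite{Wad}, and the one from (ii) to (iii) is elementary once a closed orbit is known to exist. The substance of the theorem is the return to (i).

\begin{rem}
Condition (iii) cannot be relaxed to $\sigma(Y,\lambda)\subset T\Q$. Consider the contact forms close to the one that generates the geodesic flow of a closed hyperbolic surface. By structural stability, each of them has exactly one simple closed orbit $\gamma_n$ in each free homotopy class of a fixed countable list, and no others. For $n=1,2,\dots$, multiply the form by a function that equals 1 near $\gamma_1,\dots,\gamma_{n-1}$ and is constant near $\gamma_n$, where the constant makes the period of $\gamma_n$ rational. If these functions tend to 1 fast enough, the forms converge to a smooth one whose Reeb flow is Anosov and has only rational periods.
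\end{rem}

\subsection{Relationship with earlier proofs and plan of the paper}

We know of two routes to Theorem~\ref{t:main}. Both rest on the sublinear growth of the spectral invariants of embedded contact homology (ECH), recalled below as Theorem~\ref{t:growth}, and so does ours. An input of this depth is to be expected. Condition (ii) holds vacuously for a flow without closed orbits, so Theorem~\ref{t:main} contains the three-dimensional Weinstein conjecture, which is only known through Seiberg-Witten theory \cite{Tau07}. The routes differ in how they pass from this growth to a closed orbit through a prescribed point.

The original proof \cite{CGM} refines an argument of Cristofaro-Gardiner and Hutchings \cite{CGH}. It approximates $\lambda$ by non-degenerate forms, and takes a limit of holomorphic curves in a flow box by means of Taubes' compactness theorem for holomorphic currents. The approximating data are kept fixed on the flow box, which calls for a relative genericity theorem, proved in the appendix of \cite{CGM}.

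The second route, the shortest we know of, uses Hutchings' elementary spectral invariants \cite{Hut24}. If the action spectrum has rank 1, two consecutive invariants coincide, and the spectral gap closing bound then forces $\lambda$ to be Besse; see \cite[Theorem~1.14 and Remark~1.4]{Hut24}, \cite[Section~2.5]{Hut26}, and also \cite{FF}. The deduction takes a few lines, but the properties it uses must be established first. The invariants are built from curves in cobordisms. Their monotonicity is proved by neck stretching and compactness for currents. The closing bound requires following them along deformations of the contact form. Finally, their sublinear growth is imported from ECH by a comparison theorem \cite[Theorem~6.1]{Hut24}.

We replace all of these steps by Lemma~\ref{l:main}, an inequality satisfied by every holomorphic curve that passes through the center of a long flow box. Its proof is a change of scale followed by Stokes' theorem. The inequality survives small perturbations of the data, so any non-degenerate approximation of $\lambda$ will do. Outside the quoted properties of ECH, we use no cobordism and never take a limit of holomorphic curves. In exchange, we do not obtain the sharp period bounds or the closing lemmas of \cite{Hut24}.

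Several ideas below are borrowed. The use of a flow box longer than the available action comes from \cite{CGH,CGM}. Selecting a curve of small energy from a chain of curves counted by the $U$ map goes back to \cite{CGHP}; see also \cite{CGP}. The principle that a ball inside a thickened Reeb trajectory bounds spectral gaps from below is due to Hutchings \cite[Proposition~1.13 and Theorem~1.14]{Hut24}, building on his work with Edtmair \cite{EH}. The area bound in a ball is Gromov's \cite{Gro}. Our contribution is to apply this area bound directly in the symplectization, with a test form that weighs the directions along and across the flow differently.

Section~\ref{s:ECH} states what we need from ECH. Section~\ref{s:proof} proves the inequality and Theorem~\ref{t:main}. Appendix~\ref{a:mon} proves the monotonicity lemma in the uniform version that we use.

\section{Background on holomorphic curves and ECH}
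\label{s:ECH}

From now on $Y$ is a closed connected 3-manifold with a cooriented contact distribution $\xi$, and all contact forms define $\xi$ with its coorientation. A contact form is \textbf{bumpy} if all its closed Reeb orbits, iterates included, are non-degenerate. Bumpy forms are $C^\infty$-dense \cite[Proposition~6.1]{HWZ}, and each of them has countably many closed orbits. The facts about ECH quoted in this section are collected in \cite[Section~2]{CGH}; see \cite{Hut14} for a full account.

\subsection{Holomorphic curves}

Let $s$ be the first coordinate on $\R\times Y$. An almost complex structure $J$ on $\R\times Y$ is \textbf{$\lambda$-compatible} if it is invariant under translations in $s$, sends $\partial_s$ to $R_\lambda$, preserves $\xi$, and satisfies $\diff\lambda(e,Je)>0$ for all non-zero $e\in\xi$. Such a $J$ is determined by $\lambda$ and $J|_\xi$, and the admissible restrictions $J|_\xi$ do not depend on $\lambda$.

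Suppose that $\lambda$ is bumpy. By a \textbf{$J$-curve} we mean a $J$-holomorphic map $u:\Sigma\to\R\times Y$, where $\Sigma$ is a closed, possibly disconnected, Riemann surface with finitely many punctures. We require $u$ to be non-constant on each component, and to be asymptotic at each puncture to a cylinder over a closed Reeb orbit, with $s\to+\infty$ or $s\to-\infty$. In particular, $u$ is proper. We write $\A_+(u)$ and $\A_-(u)$ for the sums of the periods of the asymptotic orbits at $+\infty$ and at $-\infty$.

The forms $\diff s\wedge\lambda$ and $\diff\lambda$ are non-negative on $J$-complex lines. Let $h:\R\to(0,\infty)$ be smooth, non-decreasing, and constant near $\pm\infty$. Then $\diff(h(s)\lambda)=h'\,\diff s\wedge\lambda+h\,\diff\lambda$ is also non-negative on $J$-complex lines. Hence, by Stokes' theorem, every open subset $S\subset\Sigma$ satisfies
\begin{equation}
\label{e:stokes}
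0\leq\int_S u^*\diff(h\lambda)\leq\int_\Sigma u^*\diff(h\lambda)=h(+\infty)\A_+(u)-h(-\infty)\A_-(u).
\end{equation}
The choice $h\equiv1$ shows that the \textbf{energy} $E(u):=\A_+(u)-\A_-(u)$ is non-negative.

\subsection{The $U$ map}

Let $\lambda$ be bumpy, and let $z\in Y$ lie on no closed Reeb orbit. For every $J$ in a $C^\infty$-dense set of $\lambda$-compatible almost complex structures, which we call \textbf{generic}, there is a chain complex $\ECC(Y,\lambda,J)$ over $\Z/2$ with a chain endomorphism $U_z$ \cite[Section~2.5]{HT}. The complex is freely generated by certain finite collections $\alpha$ of closed Reeb orbits with multiplicities, and the action $\A(\alpha)\geq0$ of a generator is its total period. The map $U_z$ counts holomorphic curves through $(0,z)$, and we only need the following consequence of its definition.
\begin{itemize}
\item[(U)] If $\alpha$ and $\beta$ are generators and $\beta$ appears in $U_z\alpha$, then there is a $J$-curve $u$ through $(0,z)$ with $\A_+(u)=\A(\alpha)$ and $\A_-(u)=\A(\beta)$.
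\end{itemize}
Here, a component of multiplicity $m$ of a holomorphic current is taken $m$ times. By Taubes' isomorphism with Seiberg-Witten Floer cohomology \cite{Tau10}, the homology $\ECH(Y,\xi)$ of the complex and the endomorphism $U$ induced by $U_z$ are canonically independent of $\lambda$, $J$ and $z$.

\subsection{Spectral invariants}

Let $\theta\in\ECH(Y,\xi)$ be non-zero. For bumpy $\lambda$, the spectral invariant $c_\theta(\lambda)$ is the infimum of those $L$ such that $\theta$ is represented by a sum of generators of action less than $L$; it does not depend on $J$. It extends to all contact forms in such a way that
\begin{equation}
\label{e:continuity}
c_\theta(f_n\lambda)\to c_\theta(\lambda)\qquad\text{whenever $f_n\to1$ uniformly,}
\end{equation}
see \cite{Hut11} and \cite[Section~2.5]{CGH}.

\begin{thm}[\cite{KM,Tau10,CGHR}]
\label{t:growth}
There are non-zero classes $\theta_0,\theta_1,\dots$ in $\ECH(Y,\xi)$ such that $U\theta_{k+1}=\theta_k$ for all $k$, and $c_{\theta_k}(\lambda)/k\to0$ for every contact form $\lambda$.
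\end{thm}

The classes come from Taubes' isomorphism and \cite[Lemma~33.3.9 and Corollary~35.1.4]{KM}. They lie in a $\Z$-graded summand, where $\theta_k$ has degree $2k$ up to an additive constant. The volume theorem \cite[Theorem~1.3]{CGHR} then gives $c_{\theta_k}(\lambda)^2/2k\to\int_Y\lambda\wedge\diff\lambda$. This combination was first recorded in \cite[Corollary~2.2]{CGH}.

\section{An area estimate in a flow box}
\label{s:proof}

The next lemma says that a curve through the middle of a long embedded Reeb trajectory has either large action or a definite amount of energy.

\begin{lem}
\label{l:main}
Let $\lambda$ be any contact form, and let $z\in Y$ and $\tau>0$ be such that $t\mapsto\phi_\lambda^t(z)$ is injective on $[-\tau,\tau]$. There exist a $\lambda$-compatible $J$ and a number $\rho>0$ with the following property. If $\lambda'$ is a bumpy form sufficiently $C^1$-close to $\lambda$, and $J'$ is $\lambda'$-compatible and sufficiently $C^0$-close to $J$, then every $J'$-curve $u$ through $(0,z)$ satisfies
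\begin{equation}
\label{e:main}
\frac{E(u)}{\rho^2}+\frac{4\A_+(u)}{\tau}\geq\frac18 .
\end{equation}
\end{lem}

\begin{proof}
Let $D\subset Y$ be a small disk through $z$ and tangent to $\xi_z$. Choose coordinates $w=(x,y)$ on $D$, centered at $z$, in which $\eta:=\lambda|_D$ satisfies $\diff\eta=\diff x\wedge\diff y$ at $w=0$. If $D$ is small enough, $(t,w)\mapsto\phi_\lambda^t(w)$ embeds $[-\tau,\tau]\times D$ in $Y$. Since the flow preserves $\lambda$, in these coordinates
\[
R_\lambda=\partial_t,\qquad \lambda=\diff t+\eta .
\]
Along the segment $\{w=0\}$, the vectors $\partial_x,\partial_y$ form a positive basis of $\xi$. We fix a $\lambda$-compatible $J$ such that $J\partial_x=\partial_y$ along this segment. We have $J\partial_s=\partial_t$ throughout $\R\times[-\tau,\tau]\times D$. Therefore, in the coordinates $(s,t,x,y)$,
\[
J=\begin{pmatrix} j & P(t,w)\\ 0 & Q(t,w)\end{pmatrix},
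\qquad
j=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\qquad Q(t,0)=j,
\]
where $P$ and $Q$ are smooth functions with values in the $2\times2$ matrices.

Let $B\subset\R^4$ be the closed unit ball, with the standard symplectic form $\omega_0=\diff s\wedge\diff t+\diff x\wedge\diff y$ and the standard complex structure $J_0$. For small $\rho>0$, we embed it in $\R\times[-\tau,\tau]\times D\subset\R\times Y$ by
\[
\Psi_\rho(s,t,w)=(\tau s,\tau t,\rho w).
\]
Choose a smooth non-decreasing $\chi:\R\to\R$ with $\chi(s)=s$ for $|s|\leq\tau$ and $\chi\equiv\pm2\tau$ near $\pm\infty$, and set
\[
h_\rho(s):=\rho^{-2}+\tau^{-2}\chi(s).
\]
If $\eta_\rho$ denotes the pull-back of $\eta$ under $w\mapsto\rho w$, then
\begin{align*}
\Psi_\rho^*\,\diff(h_\rho\lambda)&=\diff s\wedge\diff t+\tau^{-1}\diff s\wedge\eta_\rho+(\rho^{-2}+\tau^{-1}s)\,\diff\eta_\rho,\\
\Psi_\rho^*J&=\begin{pmatrix} j & \frac{\rho}{\tau}P(\tau t,\rho w)\\ 0 & Q(\tau t,\rho w)\end{pmatrix}.
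\end{align*}
As $\rho\to0$, we have $\eta_\rho\to0$ and $\rho^{-2}\diff\eta_\rho\to\diff x\wedge\diff y$ uniformly. Thus the pair $(\Psi_\rho^*\,\diff(h_\rho\lambda),\Psi_\rho^*J)$ converges to $(\omega_0,J_0)$ uniformly on $B$. We now fix $\rho$ so small that $h_\rho>0$ and that this pair belongs to the $C^0$-open neighborhood $\UU$ of $(\omega_0,J_0)$ given by the monotonicity lemma (Lemma~\ref{l:mon}). With $\rho$ fixed, the pair $(\Psi_\rho^*\,\diff(h_\rho\lambda'),\Psi_\rho^*J')$ also belongs to $\UU$ whenever $(\lambda',J')$ is close enough to $(\lambda,J)$.

Let $u$ be a $J'$-curve through $(0,z)=\Psi_\rho(0)$, and let $S:=u^{-1}(\Psi_\rho(\operatorname{int}B))$. Lemma~\ref{l:mon} applies to the proper map $\Psi_\rho^{-1}\circ u:S\to\operatorname{int}B$. Together with~\eqref{e:stokes}, it gives
\[
\frac18\leq\int_S u^*\diff(h_\rho\lambda')
\leq\Big(\frac1{\rho^2}+\frac2\tau\Big)\A_+(u)-\Big(\frac1{\rho^2}-\frac2\tau\Big)\A_-(u).
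\]
Since $\A_-(u)\leq\A_+(u)$, this implies~\eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let (iii$'$) be the condition that $\sigma(Y,\lambda)\subset T\Z$ for some $T>0$, where the spectrum is allowed to be empty. A Besse form has non-empty spectrum, so it suffices to prove (i)$\Rightarrow$(ii)$\Rightarrow$(iii$'$)$\Rightarrow$(i). Since $Y$ is compact and $R_\lambda$ has no zeros, there is $t_0>0$ such that all closed orbits of $R_\lambda$, and of all vector fields $C^1$-close to it, have period at least $t_0$.

\smallskip
(i)$\Rightarrow$(ii). Reeb orbits are geodesics of any Riemannian metric for which $R_\lambda$ is a unit normal to $\xi$ \cite{Sul}. Wadsley's theorem \cite{Wad} states that if all the orbits of a smooth flow are circles and are geodesics of some metric, then they are the orbits of a smooth circle action. Consider the integral of $\lambda$ over the loop that this action traces through a point $z$. It is a non-zero multiple of the minimal period of $z$. It is also independent of $z$, because $Y$ is connected and $\diff\lambda$ vanishes on every cylinder swept out by such loops. Its absolute value is therefore a common period.

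\smallskip
(ii)$\Rightarrow$(iii$'$). If $p$ is a common period and $N\geq p/t_0$ is an integer, every minimal period has the form $p/m$ with $m\in\{1,\dots,N\}$. Hence we can take $T=p/N!$.

\smallskip
(iii$'$)$\Rightarrow$(i). By Theorem~\ref{t:growth}, we can fix $k\geq1$ such that
\[
c_{\theta_k}(\lambda)<L:=kT/2,
\]
and we set $\tau:=64L$. Choose bumpy forms $\lambda_n$ converging to $\lambda$ in $C^\infty$. From now on $n$ is large, so that $c_{\theta_k}(\lambda_n)<L$ by~\eqref{e:continuity}.

Suppose that $\lambda$ is not Besse. The points that lie on closed orbits of $\phi_\lambda^t$ with period in $[t_0,2\tau]$ form a closed set, whose complement is then non-empty. The closed Reeb orbits of all the $\lambda_n$ form a countable union of circles, so we can pick a point $z$ in this complement that lies on none of them. The map $t\mapsto\phi_\lambda^t(z)$ is injective on $[-\tau,\tau]$. Let $J$ and $\rho$ be given by Lemma~\ref{l:main}, and choose generic $\lambda_n$-compatible structures $J_n$ converging to $J$.

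Represent $\theta_k$ by a cycle in $\ECC(Y,\lambda_n,J_n)$ whose generators have action less than $L$. Its image under $U_z^k$ represents $\theta_0\neq0$, and so does not vanish. Hence there are generators $\alpha_0,\dots,\alpha_k$ such that $\A(\alpha_0)<L$ and each $\alpha_i$ with $i\geq1$ appears in $U_z\alpha_{i-1}$. Property (U) gives $k$ curves through $(0,z)$, whose energies $\A(\alpha_{i-1})-\A(\alpha_i)$ are non-negative and add up to less than $L$. One of these curves, which we call $u_n$, thus satisfies $\A_+(u_n)<L$ and $E(u_n)<L/k=T/2$. Since $4L/\tau=1/16$, inequality~\eqref{e:main} yields
\begin{equation}
\label{e:window}
\rho^2/16\leq E(u_n)\leq T/2\qquad\text{for all large $n$.}
\end{equation}

On the other hand, each of $\A_+(u_n)$ and $\A_-(u_n)$ is a sum of at most $L/t_0$ periods of closed Reeb orbits of $\lambda_n$, all lying in $[t_0,L]$. Pass to a subsequence along which the numbers of terms are constant, and the periods and initial points of these orbits converge. The limit periods belong to $\sigma(Y,\lambda)\subset T\Z$. Thus $E(u_n)$ converges to an element of $T\Z$, contradicting~\eqref{e:window}.
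\end{proof}

\begin{rem}
Lemma~\ref{l:main} also recovers \cite[Lemma~3.1]{CGM}: if $\lambda$ is not Besse and $U\theta\neq0$, then $c_{U\theta}(\lambda)<c_\theta(\lambda)$. Indeed, take any $L>c_\theta(\lambda)$, and choose $\tau$, $\lambda_n$, $z$, $\rho$ and $J_n$ as above. For large $n$, the map $U_z$ lowers the action of every generator of action less than $L$ by at least $\rho^2/16$. Hence $c_{U\theta}(\lambda_n)\leq c_\theta(\lambda_n)-\rho^2/16$, and~\eqref{e:continuity} lets us pass to the limit.
\end{rem}

\appendix

\section{A uniform monotonicity lemma}
\label{a:mon}

The following is Gromov's monotonicity lemma \cite{Gro}. We include the standard isoperimetric proof, to make it evident that only $C^0$ control on the data is needed. Recall that $B\subset\R^4$ is the closed unit ball, with its standard structures $\omega_0$ and $J_0$.

\begin{lem}
\label{l:mon}
Among the pairs $(\omega,J)$ consisting of a 2-form and an almost complex structure on $B$, there is a $C^0$-open neighborhood $\UU$ of $(\omega_0,J_0)$ with the following property. Let $(\omega,J)\in\UU$, and let $v:S\to\operatorname{int}B$ be a proper $J$-holomorphic map from a Riemann surface without boundary, non-constant on each component, with $0\in v(S)$. Then $\int_S v^*\omega\geq1/8$.
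\end{lem}

\begin{proof}
Let $\UU$ be the set of pairs such that, on every $J$-complex line tangent to $B$, both $\omega$ and $\omega_0$ are greater than half the Euclidean area form. This is an open condition, and $(\omega_0,J_0)$ satisfies it. It suffices to show that $v$ has Euclidean area at least $1/4$.

For $r\in(0,1)$, let $a(r)$ be the area of the restriction of $v$ to the compact set $S_r:=\{|v|\leq r\}$. We have $a(r)>0$, since otherwise $v^{-1}(0)$ would be open and closed. Almost every $r$ is a regular value of $|v|$. For such an $r$, the boundary $v|_{\partial S_r}$ consists of finitely many loops $\gamma_i$, of lengths $\ell_i$, and the coarea formula gives $a'(r)\geq\sum_i\ell_i$. By Stokes' theorem, and since $|\gamma_i(t)-\gamma_i(0)|\leq\ell_i$,
\[
a(r)\leq2\int_{S_r}v^*\omega_0
=\sum_i\int\omega_0\big(\gamma_i(t)-\gamma_i(0),\dot\gamma_i(t)\big)\,\diff t
\leq\sum_i\ell_i^2\leq a'(r)^2 .
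\]
Thus the non-decreasing function $\sqrt a$ has derivative at least $1/2$ almost everywhere. It follows that $a(r)\geq r^2/4$, and we let $r\to1$.
\end{proof}

\end{document}
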